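\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Sas}{\mathcal{S}^{\mathrm{as}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\nn}{\mathrm{n}}
\newcommand{\Ht}{\mathrm{ht}}
\newcommand{\wh}{\mathrm{wh}}
\newcommand{\Bd}{\mathrm{Bd}}
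\newcommand{\diag}{\mathrm{diag}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\begin{document}

\title[The full Poisson summation formula for affine $\Psi$-bundles]{The full Poisson summation formula for a family of affine $\Psi$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Getz, Gu and Hsu proved a Poisson summation formula for a family of affine $\Psi$-bundles under a cuspidality assumption and a decay assumption. We remove the cuspidality assumption and give the boundary terms explicitly. The test functions satisfying the decay assumption are shown to be exactly the partial Fourier transforms of the $K$-finite Schwartz functions on a smooth vector bundle. In this model their spectrally defined Fourier transform is the linear Fourier transform along the fibers.
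\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Poisson summation conjecture asks that a suitable spherical variety carry the same analytic structure as a vector space: test functions, a Fourier transform acting on them, and a summation formula over the rational points. It goes back to Braverman and Kazhdan \cite{BK}, with later formulations by Ng\^o \cite{Ngo} and Sakellaridis \cite{Sak}.

Getz, Gu and Hsu \cite{GGH} took up the conjecture for a family of line bundles over singular varieties that arises in the approach to triple product $L$-functions of \cite{GGHL}. They define the Fourier transform through a Plancherel formula. They then derive a summation formula from the global theory of Rankin--Selberg $L$-functions, for test functions subject to a cuspidality assumption and a decay assumption. They ask whether the transform and the formula can be reached more directly, and they leave open the construction of functions with the required decay.

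In this paper we prove the summation formula for this family with no cuspidality assumption. We also give an elementary formula for the transform and determine all functions with the required decay.

\subsection{The setting of this paper}

Let $F$ be a number field and $\psi$ a nontrivial character of $F\backslash\A_F$. Let $r\ge3$, $n:=r-2$ and $G:=\GL_r$, and let $N<G$ be the group of matrices
\[
\nn(z_1,z_2):=\begin{psmatrix}I_n&z_1&z_2\\&1&\\&&1\end{psmatrix}.
\]
The spaces $X_\ell^\circ$ of \cite{GGH} are indexed by $\ell\in\mathbb P^1(F)$, and each comes with a matrix $h_\ell\in\GL_2(F)$. Translation by $h_\ell$ preserves rational points and reduces everything to $\ell=(1,0)$ and $h_\ell=I_2$, so we treat that case. Then $X^\circ_\ell=N\backslash G\times(\GG_a^n-\{0\})$, and a section of the line bundle $\cH$ is a function satisfying
\[
f(\nn(z_1,z_2)g,u)=\overline\psi(u^tz_1)f(g,u).
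\]
The asymptotic Schwartz space $\Sas$ and the Fourier transform $\cF$ are recalled in \S\ref{ssec:GGH}. Theorem 1.2 of \cite{GGH} states that
\begin{equation}\label{plain}
\sum_{x\in X_\ell^\circ(F)}f(x)=\sum_{x\in X_\ell^\circ(F)}\cF(f)(x)
\end{equation}
for $f\in\Sas(X_\ell(\A_F),\cH)$ satisfying two assumptions:
\begin{enumerate}[label=(A\arabic*)]
\item $f$ is the convolution of some $f_0\in\Sas(X_\ell(\A_F),\cH)$ with a $K$-finite Schwartz function on $(G\times\GL_n)(\A_F)$ that has cuspidal image.
\item The local components of $f$ and $\cF(f)$ are $\Xi$-rapidly decreasing.
\end{enumerate}
A function has cuspidal image if convolution with it sends the automorphic $L^2$-space into the cuspidal subspace.

Our starting point is that the singular variety $X_\ell$ can be traded for a smooth one. Embed $H:=\GL_{r-1}$ in the upper left corner of $G$, let $M$ be the space of $(r-1)\times n$ matrices, and put
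\[
Y:=\SL_{r-1}\backslash(G\times M),\qquad h\cdot(g,x):=(hg,hx).
\]
This is a vector bundle over the affine variety $Q:=\SL_{r-1}\backslash G$. Let $Y^\circ$ be the open set where $x$ has rank $n$. Let $x_0:=\begin{psmatrix}I_n\\0\end{psmatrix}$, let $\varsigma\in G$ be the permutation matrix exchanging the last two coordinates, and write $g^*:=(-1)^{r-1}g^{-t}$. Both locally and adelically we define
\begin{align}
\cT(\phi)(g,u)&:=\int\phi(\varsigma\,\nn(z,0)g,x_0)\psi(u^tz)\,dz,\label{T}\\
\cF_Y(\phi)(g,x)&:=\int_M\phi(g^*,x')\psi(\mathrm{tr}\,x^tx')\,dx'.\label{FY}
\end{align}
The \textbf{Schwartz spaces} of $(X_\ell,\cH)$ are the images of the usual Schwartz spaces of $Y$:
\[
\cS(X_\ell(F_v),\cH):=\cT\cS(Y(F_v)),\qquad \cS(X_\ell(\A_F),\cH):=\cT\cS(Y(\A_F)).
\]
Let $K$ be the standard maximal compact subgroup of $(G\times\GL_n)(F_v)$.

\begin{thm}\label{thm:local}
For every place $v$ the map $\cT$ extends to a unitary isomorphism from $L^2(Y(F_v))$ to $L^2(X^\circ_\ell(F_v),\cH)$, and the following hold.
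\begin{enumerate}[label=(\roman*)]
\item One has $\cF\circ\cT=\cT\circ\cF_Y$.
\item A section lies in $\Sas(X_\ell(F_v),\cH)$ and satisfies \textup{(A2)} if and only if it is a $K$-finite element of $\cS(X_\ell(F_v),\cH)$.
\item The space $\cS(X_\ell(F_v),\cH)$ contains $C_c^\infty(X^\circ_\ell(F_v),\cH)$. At unramified places the basic function of \cite{GGH} is $\cT(\one_{Y(\OO_v)})$.
\end{enumerate}
\end{thm}

Thus $\cF$ acts on $\cS(X_\ell(\A_F),\cH)$. If $f=\cT(\phi)$, then \eqref{T} makes sense at $u=0$, and $\phi$ is the continuous extension to $Y$ of $(\varsigma g,x_0)\mapsto\int f(g,u)du$. The \textbf{boundary term} of $f$ is
\begin{equation}\label{Bd}
\Bd(f):=\sum_{\gamma\in N(F)\backslash G(F)}f(\gamma,0)+\sum_{y\in Y(F)-Y^\circ(F)}\phi(y).
\end{equation}

\begin{thm}\label{thm:PS}
For every $f\in\cS(X_\ell(\A_F),\cH)$ one has
\[
\sum_{x\in X_\ell^\circ(F)}f(x)+\Bd(f)=\sum_{x\in X_\ell^\circ(F)}\cF(f)(x)+\Bd(\cF(f)),
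\]
and all the sums converge absolutely. In particular this holds for every $f\in\Sas(X_\ell(\A_F),\cH)$ satisfying \textup{(A2)}.
\end{thm}

No $K$-finiteness is required, and the proof uses no automorphic forms or global $L$-functions.

\begin{cor}\label{cor:vanish}
Let $f\in\cS(X_\ell(\A_F),\cH)$. Both boundary terms vanish, so that \eqref{plain} holds, in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $f$ is the convolution of some $f_0\in\cS(X_\ell(\A_F),\cH)$ with a function in $\cS(G(\A_F))$ that has cuspidal image.
\item $f=f_{v_1}f_{v_2}f^{v_1v_2}$, where $f_{v_1}$ and $\cF(f_{v_2})$ have compact support in $X^\circ_\ell$.
\end{enumerate}
\end{cor}

Case (i) imposes no condition on $\GL_n$. Case (ii) is the form of the conjecture proposed in \cite{BK}.

\begin{rem}
As printed, (A1) does not ask $f_0$ to satisfy (A2). The proof of \cite[Lemma 12.4]{GGH} does use this, since it applies \cite[Proposition 12.3]{GGH} to $f_0$. With that reading, Corollary \ref{cor:vanish}(i) contains \cite[Theorem 1.2]{GGH}. For other $f_0$ we do not prove that the boundary terms vanish, although Theorem \ref{thm:PS} still applies to $f$.
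\end{rem}

The boundary terms cannot be omitted, and for $r\ge4$ neither can (A2):

\begin{prop}\label{prop:sharp}
\textup{(i)} The identity \eqref{plain} fails for some $f\in\Sas(X_\ell(\A_F),\cH)$ satisfying \textup{(A2)}.

\textup{(ii)} If $r\ge4$, then $\sum_{x\in X^\circ_\ell(F)}|f(x)|=\infty$ for some $f\in\Sas(X_\ell(\A_F),\cH)$.
\end{prop}

Several earlier ideas enter the proofs. The map $\cT$ is an instance of the unfolding of Sakellaridis and Venkatesh \cite[\S9.5]{SV}. On the fibers of $Y$ we use the Godement sections of Jacquet \cite[\S7]{Jac}, whose Whittaker functions are those of the theta lift from $\GL_n$ to $\GL_{n+1}$ \cite{Wat}. The resulting local integral belongs to a family studied by Yan and Zhang \cite{YZ}. For $L$-monoids, the observation that discrete series make the asymptotic Schwartz space too large is in \cite[Example 6.2]{DRS}, and it underlies Proposition \ref{prop:sharp}(ii). The result closest to Theorem \ref{thm:local}(ii) is due to Hsu and Yao \cite{HY}, who locate the true Schwartz space of a non-Archimedean $L$-monoid inside the asymptotic one by a different method.

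\subsection{Outline}
In \S\ref{sec:prelim} we state the results that we quote. The variety $Y$ is studied in \S\ref{sec:Y}. In \S\ref{sec:zeta} we write the zeta integrals of \cite{GGH} as averages of Rankin--Selberg integrals for $\GL_r\times\GL_{r-1}$. From this we deduce Theorem \ref{thm:local}(i) in \S\ref{sec:FT} and Theorem \ref{thm:local}(ii) in \S\ref{sec:as}. The global statements are proved in \S\ref{sec:sum}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Until \S\ref{sec:sum} the field $F$ is local of characteristic zero, and we identify varieties with their $F$-points. In the non-Archimedean case $q$ is the order of the residue field. Vector groups carry self-dual measures. The symbol $\doteq$ denotes equality up to a positive constant that depends only on the choice of Haar measures. Right translation is denoted by $\rho$.

For a matrix $x$, let $\norm x$ be the largest normalized absolute value of an entry. For invertible $g$, let $\Ht(g):=\max(1,\norm g,\norm{g^{-1}})$. The letters $A,A'$ denote positive constants that may change from line to line, and $J$ denotes an exponent that may be taken arbitrarily large.

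Let $\GL_m=U_mT_mK_m$ be the Iwasawa decomposition, $\delta_m$ the modular character of the Borel subgroup, and $\mathcal P_m$ the mirabolic subgroup. For $\mu\in\mathbb R^m$ put
\[
\mathbf e_\mu(utk):=\delta_m^{1/2}(t)\prod_i|t_i|^{\mu_i}.
\]

\subsection{Whittaker functions and Rankin--Selberg integrals}
Let $\mathcal W(\pi,\psi)$ be the Whittaker model of $\pi$. If $\pi$ is a tempered representation of $\GL_m$ and $W\in\mathcal W(\pi,\psi)$, then for all $\epsilon,J>0$ there is an $A$ such that
\begin{equation}\label{W1}
W(tkg)\ll\Ht(g)^A\delta_m^{1/2}(t)\Ht(t)^\epsilon\prod_i(1+|t_i/t_{i+1}|)^{-J}
\end{equation}
for $(t,k,g)\in T_m\times K_m\times\GL_m$. This is the usual gauge estimate; see \cite[\S4.2]{GGH}.

Let $\pi_\lambda$ be induced from the unramified twist by $\lambda$ of a square-integrable representation of a Levi subgroup. Let $W_\lambda$ be the Jacquet integral of a $K_m$-finite flat section. Each value $W_\lambda(g)$ is entire in $\lambda$, and is a Laurent polynomial in $q^{-\lambda}$ if $F$ is non-Archimedean. For $\RE\lambda$ in a compact set there is an $A$, and for each $J$ an $A'$, such that
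\begin{equation}\label{W2}
W_\lambda(tkg)\ll\big((1+|\lambda|)\Ht(g)\big)^{A'}\Ht(t)^A\prod_i(1+|t_i/t_{i+1}|)^{-J}.
\end{equation}
In the Archimedean case this is the uniformly moderate estimate \cite[Theorem 14.9]{vdB}, applied to derivatives along the simple root vectors. For the non-Archimedean case see \cite[Lemma 4.9]{GGH}, and note that $W_\lambda(tkg)=0$ unless $|t_i/t_{i+1}|\ll\Ht(g)^2$ for all $i$.

Let $w_m$ be the antidiagonal permutation matrix and $\wt w_m:=\diag(1,-1,1,\dots)w_m$. As in \cite{GGH}, put $\wt W(g):=W(\wt w_mg^{-t})$. One has $\det\wt w_m=1$ and $\wt w_m^2=(-1)^{m-1}$.

We need the following facts from \cite[Theorem 2.7]{JPSS} and \cite[Theorem 5.1]{JS}. Let $\pi$ and $\tau$ be tempered representations of $G$ and $H$, and let $W\in\mathcal W(\pi,\psi)$ and $V\in\mathcal W(\tau,\overline\psi)$. The integral
\[
\Psi(s_0,W,V):=\int_{U_{r-1}\backslash H}W(h)V(h)|\det h|^{s_0}dh
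\]
converges for $\RE s_0>-\frac12$. It is an entire multiple of $L(\frac12+s_0,\pi\times\tau)$, and in the Archimedean case it is bounded at infinity in vertical strips. Writing $\omega_\tau$ for the central character, one has
\begin{equation}\label{RS1}
\Psi(-s_0,\wt W,\wt V)=\omega_\tau(-1)^r\gamma(\tfrac12+s_0,\pi\times\tau,\psi)\Psi(s_0,W,V).
\end{equation}
The references use $w_m$ and have the sign $\omega_\tau(-1)^{r-1}$. Our extra sign comes from $w_r\wt w_r=\diag(-w_{r-1}\wt w_{r-1},1)$. Abbreviate $\gamma(\pi\times\tau):=\gamma(\frac12,\pi\times\tau,\psi)$. For a unitary character $\chi$ the functional equation for $\GL_r\times\GL_1$ reads
\begin{equation}\label{RS2}
\int_{F^\times}W\begin{psmatrix}&I_{r-1}\\t&\end{psmatrix}\frac{|t|^{n/2}d^\times t}{\chi(t)}
=\chi(-1)^{r-1}\gamma(\pi\times\chi^{-1})\int_{F^\times\times F^n}W\begin{psmatrix}t&&\\y&I_n&\\&&1\end{psmatrix}\frac{dy\,d^\times t}{\chi(t)|t|^{n/2}},
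\end{equation}
and both integrals converge absolutely.

\subsection{The constructions of Getz, Gu and Hsu}\label{ssec:GGH}
The group $G\times\GL_n$ acts unitarily on $L^2(X_\ell^\circ,\cH)$ by
\[
\cR(g_0,g')f(g,u):=|\det g'|^{3/2}f(\diag(g',I_2)^{-1}gg_0,g'^tu).
\]
The group $(\GL_2)_\ell=\{\begin{psmatrix}1&*\\&*\end{psmatrix}\}$ acts by left translation on $g$ through the lower right corner. Let $\mathfrak U$ be the enveloping algebra of $G\times\GL_n\times(\GL_2)_\ell$ when $F$ is Archimedean.

Given $(g,u)$, choose $k'\in K_n$ with $u\in F^\times k'^te_n$, and write $g\in N\diag(m_1,m_2)K_r$ with
\begin{equation}\label{coord}
m_1=k'^{-1}t_1p,\qquad p=\begin{psmatrix}g_1&y_1\\&1\end{psmatrix}\in\mathcal P_n,\qquad m_2=t_0\begin{psmatrix}1&y_2\\&t_2^{-1}\end{psmatrix},\qquad t_i\in F^\times.
\end{equation}
Let $\Xi_m$ be the Harish-Chandra function of $\GL_m$. Up to bounded factors, the weights of \cite{GGH} are
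\begin{align*}
\Xi_X(g,u)&=\frac{|t_1/t_0|^n|t_2|^{n/2}|\det g_1|^{5/4}\,\Xi_{n-1}(g_1)^{1/2}\,\Xi_n(p)^{1/2}}{\norm u^{n/2}\max(1,|y_2|)^{1/2}},\\
\sigma_X(g,u)&=1+\log\big(\Ht(m_1)\Ht(m_2)\big)+\big|\log\norm u\big|,\\
\norm g_\ell&=\max\big(|\det g|^{\pm1},\norm{m_1}|\det m_2|,\norm{m_2},|t_0|^{-1}\big).
\end{align*}
A smooth section $f$ is \textbf{$\Xi$-rapidly decreasing} if
\begin{equation}\label{rd}
f\ll_J\Xi_X\,\sigma_X^{-J}\max(1,\norm g_\ell,\norm u)^{-J}\quad\text{for all }J.
\end{equation}
Here $f$ must be fixed by an open subgroup of $G\times\GL_n\times(\GL_2)_\ell$ if $F$ is non-Archimedean, and \eqref{rd} must hold for all $\mathfrak U$-derivatives if $F$ is Archimedean. Dropping the last factor in \eqref{rd} defines the Harish-Chandra space $\mathcal C$. It is contained in $L^2$ \cite[Corollary 5.2]{GGH}.

Let $\pi,\pi',\chi$ be tempered representations of $G,\GL_n,\GL_1$, and let $W\in\mathcal W(\pi,\psi)$ and $W'\in\mathcal W(\pi',\overline\psi)$. For $f\in\mathcal C$ the zeta integral is
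\begin{equation}\label{Z}
Z(f,W,W',\chi):=\int f(g,g'^te_n)W(\diag(g',1,c^{-1})g)W'(g')\frac{\chi(c)\,d^\times c\,dg'dg}{|c|^{n/2}|\det g'|^{1/2}}.
\end{equation}
It is taken over $F^\times\times U_n\backslash\GL_n\times N\backslash G$, with the integral over $F^\times\times U_n\backslash\mathcal P_n$ executed first. An inversion formula recovers a $K$-finite $f\in\mathcal C$ from these numbers \cite[Theorems 7.3 and 8.6]{GGH}. The section $\cF(f)$ is defined by inserting
\begin{equation}\label{FE}
\gamma(\pi^\vee\times\pi'^\vee)\gamma(\pi\times\chi^{-1})Z(f,\wt W,\wt W',\chi^{-1})
\end{equation}
in place of $Z(f,W,W',\chi)$ in that formula. The map $\cF$ extends to an isometry of $L^2$ \cite[Theorems 9.2 and 9.6]{GGH}.

Finally, take families $W_\lambda$ and $W'_{\lambda'}$ as in \eqref{W2}, and let $\chi$ run over representatives for the unitary characters modulo unramified twists. Put $\chi_s:=\chi|\cdot|^s$, $\theta:=(\lambda,\lambda',s)$, and
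\[
Z(f,\theta):=Z(f,W_\lambda,W'_{\lambda'},\chi_s),\qquad
L(\theta):=L(\tfrac12,\pi_\lambda\times\pi'_{\lambda'})L(\tfrac12,\pi_\lambda^\vee\times\chi_s).
\]
The space $\Sas$ consists of the $K$-finite $f\in\mathcal C$ with the following property for all such families. If $F$ is non-Archimedean, $Z(f,\theta)/L(\theta)$ is a Laurent polynomial in $q^{-\theta}$. If $F$ is Archimedean, $Z(Df,\theta)$ continues meromorphically for all $D\in\mathfrak U$, and
\begin{equation}\label{asdef}
\sum_\chi\sup_{\RE\theta\in\mathcal K}|P(\theta)Z(Df,\theta)|<\infty
\end{equation}
whenever $\mathcal K$ is compact and $P$ is a polynomial such that $PL$ is holomorphic for $\RE\theta\in\mathcal K$.

\section{A smooth model for $(X_\ell,\cH)$}\label{sec:Y}

\subsection{Geometry}
Write $[g,x]$ for the class of $(g,x)$ in $Y$. The map
\[
[g,x]\longmapsto(a,\alpha,B,d):=\big(e_r^tg,\ g^{-1}e_r,\ g^{-1}\begin{psmatrix}x\\0\end{psmatrix},\ \det g\big)
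\]
identifies $Y$ with the smooth closed subvariety of $M_{1,r}\times M_{r,1}\times M_{r,n}\times\GG_m$ given by
\[
a\alpha=1,\qquad aB=0.
\]
These equations also define its integral model. The base $Q$ has coordinates $(a,\alpha,d)$. Put
\[
\Ht_Q(g):=\max(\norm a,\norm\alpha,|d|^{\pm1}),\qquad\Ht([g,x]):=\max(\Ht_Q(g),\norm B).
\]
The involution $g\mapsto g^*$ exchanges $\norm a$ and $\norm\alpha$, and preserves $\Ht_Q$.

There is a measurable set $\Sigma\subset\SL_r$ of representatives for $H\backslash G$ on which $\Ht(g)\ll\Ht_Q(g)^A$. Indeed, given $(a,\alpha)$, choose $i$ with $|a_i|=\norm a\gg\norm\alpha^{-1}$. Let $g^{-1}$ have the columns $e_j-(a_j/a_i)e_i$ for $j\ne i$, followed by $\alpha$, and multiply the first column by $\pm a_i$.

The stabilizer of $x_0$ in $\SL_{r-1}$ is $\varsigma N_2\varsigma$, where $N_2:=\{\nn(0,*)\}$. Hence
\begin{equation}\label{y}
y(g):=[\varsigma g,x_0]=\big(e_{r-1}^tg,\ g^{-1}e_{r-1},\ g^{-1}\begin{psmatrix}I_n\\0\end{psmatrix},\ -\det g\big)
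\end{equation}
is an isomorphism from $N_2\backslash G$ to $Y^\circ$. Left multiplication on $g$ has the following effect:
\begin{equation}\label{actions}
\begin{aligned}
\nn(z,0)&:\ \alpha\mapsto\alpha-Bz,\\
\diag\big(g',\begin{psmatrix}1&c\\&t\end{psmatrix}\big)&:\ (a,\alpha,B,d)\mapsto(a+c\,e_r^tg,\ \alpha,\ Bg'^{-1},\ td\det g').
\end{aligned}
\end{equation}
By Cramer's rule $e_r^tg$ is a polynomial in $\alpha,B,d$. So these actions extend to algebraic actions on $Y$.

The map $\cT$ is the Fourier transform along the fibers of $N_2\backslash G\to N\backslash G$. It is therefore unitary for a suitable $G$-invariant measure on $Y$, with inverse
\begin{equation}\label{Tinv}
\phi(y(g))=\int_{F^n}\cT(\phi)(g,u)\,du.
\end{equation}
It commutes with $G$. For $m=\diag(g',h)$ with $h\in(\GL_2)_\ell$, a change of variables gives
\begin{equation}\label{Tequiv}
\cT(\phi(m\,\cdot))(g,u)=|\det g'|^{-1}\cT(\phi)(mg,g'^{-t}u).
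\end{equation}
Thus $\cS(X_\ell,\cH)$ is a smooth representation of $G\times\GL_n\times(\GL_2)_\ell$.

Let $\mathbf G:=G\times\GL_n\times\GL_1$, where $\GL_1$ is the diagonal torus of $(\GL_2)_\ell$. Its action on $Y$ is generated by right translation of $g$, by $x\mapsto xg'$, and by $[g,x]\mapsto[hg,hx]$ for $h\in H$. The last map multiplies $d$ by $\det h$ and fixes $a,\alpha,B$. The operator $\cF_Y$ is unitary, preserves $\cS(Y)$, and intertwines the unitary action of $\mathbf G$ with its inverse transpose. Moreover $\cF_Y^2\phi(g,x)=\phi(g,-x)$.

\begin{proof}[Proof of Theorem \ref{thm:local}(iii)]
If $f\in C_c^\infty(X^\circ_\ell,\cH)$, then \eqref{Tinv} defines a function on $Y^\circ$ which has compact support modulo $N$ and is Schwartz along $N/N_2$. Its extension by zero lies in $\cS(Y)$.

Now let $F$ and $\psi$ be unramified, and give $\GL_n(\OO)$ volume one. The basic function of \cite[\S11]{GGH} is
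\[
b_\ell(g,u)=\int_{\GL_n}\one_{M_n(\OO)}(h)\,\one_\ell(\diag(h,1,\det h^{-1})g,h^{-t}u)\frac{dh}{|\det h|},
\]
where $\one_\ell(g,u)=\int\one_{G(\OO)\times\OO^n}(\nn(z_1,z_2)g,u)\psi(u^tz_1)dz=\cT(\one_{Y^\circ(\OO)})(g,u)$. By \eqref{actions} and \eqref{Tequiv}, $b_\ell$ is the image under $\cT$ of
\[
(a,\alpha,B,d)\longmapsto\int_{\GL_n}\one_{M_n(\OO)}(h)\one_{Y^\circ(\OO)}(a,\alpha,Bh^{-1},d)\,dh.
\]
A matrix $B$ of rank $n$ is $B_0h$ with $B_0$ integral and of rank $n$ modulo the maximal ideal. The coset $\GL_n(\OO)h$ is unique, and $h$ is integral exactly when $B$ is. So the last function is $\one_{Y(\OO)}$.
\end{proof}

\subsection{Schwartz functions}
Put $\langle x,x'\rangle:=\mathrm{tr}\,x^tx'$ and $\widehat\Phi(x):=\int_M\Phi(x')\psi(\langle x,x'\rangle)dx'$. For $\Phi\in L^2(M)$ and $\phi\in L^2(Y)$ let
\[
\nu_j(\Phi):=\norm{(1+\norm x)^j\Phi}_2+\norm{(1+\norm x)^j\widehat\Phi}_2,\qquad
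\nu_j(\phi):=\norm{\Ht^j\phi}_2+\norm{\Ht^j\cF_Y\phi}_2.
\]
If $F$ is Archimedean, let $\cE$ be the Fr\'echet space of $G$-smooth vectors $\phi\in L^2(Y)$ with $\nu_j(\rho(D)\phi)<\infty$ for all $j$ and all $D$ in the enveloping algebra of $G$. If $F$ is non-Archimedean, fix a principal congruence subgroup $K_0<\mathbf G$, and let $\cE$ be the Fr\'echet space of $K_0$-fixed $\phi$ with all $\nu_j(\phi)<\infty$. We shrink $K_0$ when necessary. The letter $\nu$ will denote a continuous seminorm on $\cE$.

\begin{lem}\label{lem:E}
\begin{enumerate}[label=(\roman*)]
\item Let $\Phi'$ be the Fourier transform of $\Phi$ in some, possibly none, of the entries. For each $J$ there is a $j$ with $\sup(1+\norm x)^J|\Phi'(x)|\ll\nu_j(\Phi)$.
\item For each $j$ there is an $A$, and for each $J$ a seminorm $\nu$, such that
\[
\nu_j(\phi(g,\cdot))\le\nu(\phi)\Ht(g)^A\Ht_Q(g)^{-J}\qquad(\phi\in\cE,\ g\in G).
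\]
\item If $F$ is Archimedean then $\cE=\cS(Y)$. Otherwise $\cS(Y)^{K_0}$ is dense in $\cE$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In the Archimedean case the $\nu_j$ define the Schwartz space of $M$ and its topology. In the non-Archimedean case, let $P_i$ be multiplication by the characteristic function of $\norm x\le q^i$, and let $P_i'$ be its conjugate by the Fourier transform. Then $\norm{\Phi-P_iP_i'\Phi}_2\le q^{-ij}\nu_j(\Phi)$. On the image of $P_iP_i'$ the supremum in question is $O(q^{Ai})$ times the $L^2$-norm. Sum the telescoping series.

(ii) Let $\Omega$ be a compact neighborhood of $1$ in $G$. For $g\in g_0\Omega$ one has $1+\norm x\ll\Ht(g_0)\Ht([g,x])$ and $\Ht_Q(g_0)\ll\Ht([g,x])$. The fibers of $g_0\Omega\to Q$ have volume $O(\Ht(g_0)^A)$. Since the Fourier transform of $\phi(g,\cdot)$ is $\cF_Y\phi(g^*,\cdot)$, we obtain
\[
\int_{g_0\Omega}\nu_j(\phi(g,\cdot))^2dg\ll\Ht(g_0)^{A}\Ht_Q(g_0)^{-2J}\nu_{j+J}(\phi)^2,
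\]
with $A$ independent of $J$. In the non-Archimedean case take $\Omega\subset K_0$. In the Archimedean case apply this to the derivatives of $\phi$, and use Sobolev's lemma on $\Omega$ for functions with values in a Hilbert space.

(iii) Clearly $\cS(Y)$, respectively $\cS(Y)^{K_0}$, lies in $\cE$. The matrices $g\in\diag(F^\times,I_{r-1})\Sigma$ represent $Q$ and satisfy $\Ht(g)\ll\Ht_Q(g)^A$. If $F$ is Archimedean, the proof of (ii) shows that $\phi\in\cE$ is smooth, and that at such $g$ all its derivatives in $g$ and $x$ decay faster than any power of $\Ht([g,x])$. Algebraic differential operators on $Y$ lift to $G\times M$, so $\phi\in\cS(Y)$.

If $F$ is non-Archimedean, let $P_i$ now be the cutoff to $\Ht\le q^i$, and put $\phi_i:=P_i\cF_Y^{-1}P_i\cF_Y\phi$. This function is $K_0$-fixed, and $\norm{\phi-\phi_i}_2\le q^{-ij}\nu_j(\phi)$ for all $j$. Over a representative $g$ with $\Ht_Q(g)\le q^i$, both cutoffs are given by lattices lying between the balls of radii $q^{-Ai}$ and $q^{Ai}$. Hence $\phi_i\in\cS(Y)$, and $\phi_i$ and $\cF_Y\phi_i$ are supported in $\Ht\le q^{A'i}$. It follows that $\sum_i\nu_j(\phi_{i+1}-\phi_i)<\infty$ for all $j$, so $\phi_i\to\phi$ in $\cE$.
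\end{proof}

\section{Local zeta integrals}\label{sec:zeta}

\subsection{Godement sections}
For a quasi-character $\chi$, let $H\times\GL_n$ act on $\cS(M)$ by
\[
\Omega_\chi(h,g')\Phi(x):=\chi\Big(\frac{\det g'}{\det h}\Big)\frac{|\det g'|^{(n+1)/2}}{|\det h|^{n/2}}\Phi(h^{-1}xg').
\]
Then $\Omega_{\chi^{-1}}(h,g')\widehat\Phi$ is the Fourier transform of $\Omega_\chi(h^{-t},g'^{-t})\Phi$. Let $x_1:=\begin{psmatrix}0\\I_n\end{psmatrix}$ and $\Lambda:=\{x\in M:x_{ij}=0\text{ for }i>j\}$. Put
\[
\wh(\Phi):=\int_{U_{n+1}}\Phi(ux_1)\overline\psi(u)\,du=\int_\Lambda\Phi(x_1+l)\overline\psi(\langle x_0,l\rangle)\,dl.
\]
For a $\overline\psi$-Whittaker function $W'$ on $\GL_n$ define two functions on $H$:
\begin{align*}
\xi(\Phi,W',\chi)(h)&:=\int_{\GL_n}\big(\Omega_\chi(h,g')\Phi\big)(x_0)W'(g')\,dg',\\
V(\Phi,W',\chi)(h)&:=\int_{U_n\backslash\GL_n}\wh\big(\Omega_\chi(h,g')\Phi\big)W'(g')\,dg'.
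\end{align*}
The first is Jacquet's Godement section \cite[\S7]{Jac}. We prove what we need about the second, in order to keep track of signs and uniformity.

\begin{lem}\label{lem:V}
Suppose $|W'(tk)|\le\delta_n^{1/2}(t)\Ht(t)^A$ and $|\RE\chi|\le A$, where $A>0$.
\begin{enumerate}[label=(\roman*)]
\item The integral defining $V=V(\Phi,W',\chi)$ converges absolutely, and
\[
V(tk)\ll_A\nu_j(\Phi)\delta_{n+1}^{1/2}(t)\Ht(t)^{CA}.
\]
Here $C$ depends only on $n$, and $j$ only on $n$ and $A$.
\item If $W'(-g')=\omega'W'(g')$, then $V(\widehat\Phi,\wt W',\chi^{-1})=\omega'\chi(-1)^n\,\wt V$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t\in T_{n+1}$ and $t'\in T_n$. Rescaling the entries of $l\in\Lambda$ gives
\[
\wh(\Omega_\chi(t,t')\Phi)=\chi\Big(\frac{\det t'}{\det t}\Big)\delta_{n+1}^{1/2}(t)\delta_n^{1/2}(t')\,\Phi^\sharp\Big(\frac{t_1}{t_1'},\frac{t_1'}{t_2},\dots,\frac{t_n}{t_n'},\frac{t_n'}{t_{n+1}}\Big),
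\]
where $\Phi^\sharp$ is the restriction to a coordinate subspace of a partial Fourier transform of $\Phi$. For $J>A'>0$ one has
\[
\int_{F^\times}\frac{\max(|c|,|c|^{-1})^{A'}d^\times c}{(1+|t_i/c|)^{J}(1+|c/t_{i+1}|)^{J}}\ll|t_i|^{-A'}+|t_{i+1}|^{A'}.
\]
Now (i) follows from the Iwasawa decomposition and Lemma \ref{lem:E}(i).

Since $x_0\in\Lambda$ and $x_1\in\Lambda^\perp$, Fourier inversion gives
\[
\wh(\widehat\Phi)=\int_{\Lambda^\perp}\Phi(x_0+l)\psi(\langle x_1,l\rangle)\,dl.
\]
The map $x\mapsto-\wt w_{n+1}^{-1}x\wt w_n$ preserves $\langle\,,\rangle$ and sends $\Lambda,x_1,x_0$ to $\Lambda^\perp,x_0,-x_1$. Therefore $\wh(\widehat\Phi)=\chi(-1)^n\wh(\Omega_\chi(\wt w_{n+1},-\wt w_n)\Phi)$, and
\[
V(\widehat\Phi,\wt W',\chi^{-1})(h)=\chi(-1)^n\int_{U_n\backslash\GL_n}\wh\big(\Omega_\chi(\wt w_{n+1}h^{-t},-\wt w_ng'^{-t})\Phi\big)W'(\wt w_ng'^{-t})\,dg'.
\]
Taking $-\wt w_ng'^{-t}$ as the variable proves (ii).
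\end{proof}

\begin{lem}\label{lem:compare}
Let $\pi,\pi',\chi$ be tempered, and let $\tau$ be the representation of $H$ induced from $\pi'\otimes\chi^{-1}$. Let $W\in\mathcal W(\pi,\psi)$, $W'\in\mathcal W(\pi',\overline\psi)$ and $\Phi\in\cS(M)$. Then $V:=V(\Phi,W',\chi)$ lies in $\mathcal W(\tau,\overline\psi)$, and
\begin{equation}\label{compare}
\int_{U_{r-1}\backslash H}W(\varsigma h)\xi(\Phi,W',\chi)(h)\,dh=\chi(-1)\gamma(\pi\times\chi^{-1})\Psi(0,W,V).
\end{equation}
The left side converges absolutely as an integral in $h$ and $g'$. If $W$ is replaced by $\rho(g)W$, the integral of the absolute value is $O(\Ht(g)^A\sup(1+\norm x)^{A}|\Phi(x)|)$.
\end{lem}

\begin{proof}
Let $\xi_{s'}$ and $V_{s'}$ be the functions attached to $W'|\det|^{s'}$, where $\RE s'>-\frac14$. By \eqref{W1}, $W'|\det|^{s'}$ is dominated by $\sum_\mu\mathbf e_\mu$, where $\mu$ runs over $\{\RE s'\pm\epsilon\}^n$. In the definition of $\xi$, replace $W'$ by $\mathbf e_\mu$, $\chi$ by $1$, and $\Phi$ by a $K_{n+1}$-invariant majorant. The result is a multiple of $\mathbf e_{(\mu,0)}$. The multiple is a spherical Godement--Jacquet integral, which is finite because all $\mu_i>-1$. Thus
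\begin{equation}\label{xibound}
\xi_{s'}\ll\sup_x(1+\norm x)^A|\Phi(x)|\cdot\sum_\mu\mathbf e_{(\mu,0)},
\end{equation}
even with absolute values inside the integral. For $t'\in T_n$ and $c\in F^\times$ one has
\[
\delta_r^{1/2}(\diag(t',1,c^{-1}))\,\delta_{r-1}^{-1/2}(\diag(t',c^{-1}))=|c\det t'|^{1/2}.
\]
Together with \eqref{W1} this proves the last two assertions, and shows that the left side of \eqref{compare} is holomorphic in $s'$. The right side is holomorphic for small $|\RE s'|$ by Lemma \ref{lem:V}(i). So it suffices to prove \eqref{compare} for small $\RE s'>0$.

Let $w:=\begin{psmatrix}&I_n\\1&\end{psmatrix}\in H$. Then $w^{-1}x_0=x_1$ and $\det w=(-1)^n$. Splitting off $U_n$ from the integral over $\GL_n$, we find
\begin{equation}\label{Jac}
\int_{F^n}\xi_{s'}\big(w\begin{psmatrix}1&v^t\\&I_n\end{psmatrix}h\big)\psi(v_1)\,dv=\chi(-1)^nV_{s'}(h).
\end{equation}
When $\RE s'>0$ we may take all $\mu_i>0$. By \eqref{xibound} and the Gindikin--Karpelevich formula, the left side of \eqref{Jac} then converges absolutely and is dominated by $\sum_\mu\mathbf e_{(0,\mu)}(h)$. This majorant is integrable against $|W|$ on $U_{r-1}\backslash H$. Hence we may unfold:
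\[
\chi(-1)^n\Psi(0,W,V_{s'})=\int_{U_n\backslash H}W(w^{-1}h)\xi_{s'}(h)\,dh.
\]
Write $h=\begin{psmatrix}I_n&y\\&t\end{psmatrix}h_1$ with $h_1=\diag(g',1)k$ and $k\in K_{r-1}$. Then $dh=|\det g'|^{-1}dy\,d^\times t\,dg'dk$ and
\[
\xi_{s'}(h)=\chi(t)^{-1}|t|^{-n/2}\xi_{s'}(h_1),\qquad
w^{-1}\begin{psmatrix}I_n&y\\&t\end{psmatrix}=\begin{psmatrix}t&\\y&I_n\end{psmatrix}w^{-1}.
\]
So the integral over $(t,y)$ is the one on the right of \eqref{RS2}, for the Whittaker function $\rho(w^{-1}h_1)W$. Since $\begin{psmatrix}&I_{r-1}\\t&\end{psmatrix}w^{-1}=\varsigma\,\diag(I_n,t,1)$, that identity gives
\begin{multline*}
\chi(-1)^{r-1+n}\gamma(\pi\times\chi^{-1})\Psi(0,W,V_{s'})\\
=\int W(\varsigma\,\diag(g',t,1)k)\,\xi_{s'}(\diag(g',t)k)\frac{|t|^n}{|\det g'|}\,d^\times t\,dg'dk.
\end{multline*}
By the Iwasawa decomposition this is \eqref{compare}.

It remains to show that $V\in\mathcal W(\tau,\overline\psi)$. First let $\Phi$ be $K_{r-1}$-finite. For large $\RE s'$ the function $\xi_{s'}$ is a vector in the representation induced from $\mathcal W(\pi',\overline\psi)|\det|^{s'}\otimes\chi^{-1}$, composed with evaluation at the identity. Its $K_{r-1}$-types lie in a fixed finite set, so it is a combination of finitely many linearly independent flat sections. The coefficients are holomorphic for $\RE s'>-\frac14$ because the values of $\xi_{s'}$ are. Jacquet integrals of flat sections are entire, so \eqref{Jac} gives the claim at $s'=0$.

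Now let $F$ be Archimedean and $\Phi$ arbitrary. The quotient of $\cS(M)$ by the closed kernel of $\Phi\mapsto V$ is a smooth Fr\'echet representation of moderate growth whose $K_{r-1}$-finite vectors embed in $\tau$. By the Casselman--Wallach theorem it is $0$ or $\tau$. Since $\Phi\mapsto V(1)$ is a continuous Whittaker functional on it, the claim follows.
\end{proof}

\subsection{Zeta integrals on $Y$}
For $\phi\in\cE$ and $g\in G$ put
\[
\phi_{\chi,g}(x):=\int_{H/\SL_{r-1}}\phi(hg,hx)\chi(\det h)|\det h|^{n/2}dh.
\]
Then $\phi_{\chi,hg}=\Omega_\chi(h,1)\phi_{\chi,g}$ for $h\in H$. For bounded $\RE\chi$, Lemma \ref{lem:E}(ii) gives
\begin{equation}\label{fiber}
\nu_j(\phi_{\chi,g})\le\nu(\phi)\Ht(g)^{-J}\qquad(g\in\Sigma).
\end{equation}
The same bound holds for the weighted suprema of $|\phi|_{|\chi|,g}$.

\begin{prop}\label{prop:Z}
Let $\pi,\pi',\chi$ be tempered. For $\phi\in\cE$ the integral \eqref{Z} for $\cT(\phi)$ converges absolutely and is continuous in $\phi$. For $\phi\in\cS(Y)$ one has
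\[
Z(\cT(\phi),W,W',\chi)\doteq\chi(-1)\gamma(\pi\times\chi^{-1})\int_{H\backslash G}\Psi\big(0,\rho(g)W,V(\phi_{\chi,g},W',\chi)\big)\,dg.
\]
\end{prop}

\begin{proof}
Insert \eqref{T} in \eqref{Z}, and use
\[
\psi(e_n^tg'z)W(\diag(g',1,c^{-1})g)=W(\diag(g',1,c^{-1})\nn(z,0)g)
\]
to combine the integrals over $z$ and $g$. The result is
\[
\int_{N_2\backslash G}\int_{U_n\backslash\GL_n}\int_{F^\times}\phi(\varsigma g,x_0)W(\diag(g',1,c^{-1})g)W'(g')\frac{\chi(c)\,d^\times c\,dg'dg}{|c|^{n/2}|\det g'|^{1/2}}.
\]
Let $m:=\diag(g',c^{-1})\in H$ and replace $g$ by $\varsigma m^{-1}g$. The Jacobian is $|\det g'||c|^n$. Since $U_{r-1}=U_n\cdot\varsigma N_2\varsigma$, we may move the quotient by $U_n$ from $g'$ to $g$, and we obtain
\[
\int_{U_{r-1}\backslash G}W(\varsigma g)\int_{\GL_n}\int_{F^\times}\phi(m^{-1}g,m^{-1}x_0g')\chi(c)|c|^{n/2}d^\times c\;W'(g')|\det g'|^{1/2}dg'dg.
\]
The integral over $c$ is $\chi(\det g')|\det g'|^{n/2}\phi_{\chi,g}(x_0g')$. So the whole is
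\[
\int_{H\backslash G}\int_{U_{r-1}\backslash H}W(\varsigma hg)\,\xi(\phi_{\chi,g},W',\chi)(h)\,dh\,dg.
\]
The same steps apply to the absolute values. Taking $g\in\Sigma$ and using \eqref{fiber} and the last assertion of Lemma \ref{lem:compare}, we bound the integral of the absolute value by a seminorm $\nu(\phi)$. This justifies the computation. Now apply \eqref{compare}.
\end{proof}

\section{The Fourier transform}\label{sec:FT}

\begin{lem}\label{lem:rd}
Every element of $\cS(X_\ell,\cH)$ is $\Xi$-rapidly decreasing.
\end{lem}

\begin{proof}
The space is a smooth representation of $G\times\GL_n\times(\GL_2)_\ell$, so it suffices to prove \eqref{rd} for $f=\cT(\phi)$. The $K_r$-translates of $\phi$ form a bounded set, so we may take $g=\diag(m_1,m_2)$ as in \eqref{coord}. By \eqref{y}, the point $y(\nn(m_1z,0)g)$ has coordinates
\[
a=(0,t_0,t_0y_2),\qquad\alpha=(-z^t,t_0^{-1},0)^t,\qquad B=\begin{psmatrix}m_1^{-1}\\0\end{psmatrix},\qquad d=-\det g.
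\]
Hence $f(g,u)\ll_J\Delta\,\mathcal N^{-J}$, where
\[
\Delta:=|\det m_1|=|t_1^n\det g_1|,\qquad
\mathcal N:=\max\big(\norm{m_1^{-1}},\norm{m_1^tu},|t_0|^{\pm1},|y_2|,|\det g|^{\pm1}\big).
\]
Write $\lesssim$ for an inequality up to a constant times a power of $\mathcal N$. The matrices $(t_1p)^{-1}$ and $(t_1g_1)^{-1}$ have norm $\lesssim1$, and $|\det g|=\Delta|t_0^2/t_2|$. Using Cramer's rule for $\norm{m_1}|\det m_2|$, we get
\[
\norm g_\ell\lesssim1,\qquad\norm u\lesssim1,\qquad\max(1,|t_1|)\lesssim\Delta\lesssim|t_2|\lesssim\Delta.
\]
The bound $\Xi_m\gg\delta_m^{1/2}$ on the negative chamber gives $\Xi_m(x)\gg|\det x|^{(m-1)/2}\norm x^{-m(m-1)/2}$. Since $\Xi_m$ is invariant under inversion and under the center,
\[
\Xi_n(p)\gtrsim\Delta^{-(n-1)/2},\qquad\Xi_{n-1}(g_1)\gtrsim(\Delta/|t_1|)^{-(n-2)/2}.
\]
Therefore $\Xi_X\gtrsim\Delta^2|t_1|^{-1/2}\norm u^{-n/2}\gtrsim\Delta^{3/2}\norm u^{-n/2}$, and
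\[
f/\Xi_X\ll_J\mathcal N^{-J}\Delta^{-1/2}\norm u^{n/2}.
\]
This implies \eqref{rd}, because $\sigma_X\ll1+\log\mathcal N+|\log\Delta|+|\log\norm u|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(i)]
Let $\phi\in\cS(Y)$ and $\phi':=\cF_Y(\phi)$, and let $\pi,\pi',\chi$ be tempered. Since $(hg)^*=h^{-t}g^*$, the substitution $x'\mapsto h^{-t}x'$ in \eqref{FY} shows that $\phi'_{\chi^{-1},g}$ is the Fourier transform of $\phi_{\chi,g^*}$. Moreover $\rho(g)\wt W=\omega_\pi(-1)^{r-1}(\rho(g^*)W)^{\sim}$. By Lemma \ref{lem:V}(ii) and \eqref{RS1},
\begin{multline*}
\Psi\big(0,\rho(g)\wt W,V(\phi'_{\chi^{-1},g},\wt W',\chi^{-1})\big)\\
=\eta\,\gamma(\pi\times\pi')\gamma(\pi\times\chi^{-1})\Psi\big(0,\rho(g^*)W,V(\phi_{\chi,g^*},W',\chi)\big),
\end{multline*}
where
\[
\eta=\omega_\pi(-1)^{r-1}\cdot\omega_{\pi'}(-1)\chi(-1)^n\cdot(\omega_{\pi'}\chi)(-1)^r=(\omega_\pi\omega_{\pi'})(-1)^{r-1}.
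\]
Integrate over $H\backslash G$ and apply Proposition \ref{prop:Z} to both sides. This gives
\[
Z(\cT(\phi'),\wt W,\wt W',\chi^{-1})=\eta\,\gamma(\pi\times\pi')\gamma(\pi^\vee\times\chi)Z(\cT(\phi),W,W',\chi).
\]
Now replace $(W,W',\chi)$ by $(\wt W,\wt W',\chi^{-1})$. Applying the tilde twice multiplies $W\otimes W'$ by $\eta$. So $Z(\cT(\phi'),W,W',\chi)$ is the quantity \eqref{FE} for $f=\cT(\phi)$.

If $\phi$ is $K$-finite, then $\cT(\phi)$ and $\cT(\phi')$ are $K$-finite elements of $\mathcal C$ by Lemma \ref{lem:rd}. The inversion formula for $\cT(\phi')$ then says that $\cT(\phi')=\cF(\cT(\phi))$. Such $\phi$ are dense in $L^2(Y)$, and all the operators are isometries.
\end{proof}

\begin{rem}
It follows that $\cF^2(f)(g,u)=f(\diag(-I_n,1,(-1)^r)g,-u)$. For odd $r$ this is the formula in \cite[Theorem 9.2]{GGH}. For even $r$ the signs there differ, because the factor $\omega_\pi(-1)\omega_{\pi'}(-1)$ in \cite[Lemma 9.1]{GGH} should be $\omega_\pi(-1)^{r_2}\omega_{\pi'}(-1)^{r_1}$. This does not affect the definition of $\cF$ or its unitarity.
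\end{rem}

\section{The asymptotic Schwartz space}\label{sec:as}

\subsection{Continuation in families}

\begin{prop}\label{prop:family}
Every $K$-finite element of $\cS(X_\ell,\cH)$ lies in $\Sas$. If $F$ is non-Archimedean and $\RE\theta$ is confined to a compact set, then there is a seminorm $\nu$ such that
\[
|Z(\cT(\phi),\theta)/L(\theta)|\le\nu(\phi)\qquad(\phi\in\cS(Y)^{K_0}).
\]
\end{prop}

\begin{proof}
Let $\phi\in\cS(Y)$, and let $\RE\theta$ lie in a large ball centered at $0$. Let $\tau_\theta$ be induced from $\pi'_{\lambda'}\otimes\chi_s^{-1}$. Write $L_1$, $\varepsilon_1$ and $\gamma_1=\varepsilon_1L_1^\vee/L_1$ for the local factors of $\pi_\lambda\times\tau_\theta$ at $\frac12+s_0$, viewed as functions of $(s_0,\theta)$. For $g\in\Sigma$ put $V_\theta:=V(\phi_{\chi_s,g},W'_{\lambda'},\chi_s)$ and
\[
\Psi^+_g(s_0,\theta):=\Psi(s_0,\rho(g)W_\lambda,V_\theta),\qquad
\Psi^-_g(s_0,\theta):=\omega_{\tau_\theta}(-1)^r\Psi(-s_0,(\rho(g)W_\lambda)^\sim,\wt V_\theta).
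\]
For imaginary $\theta$, Proposition \ref{prop:Z} says that
\begin{equation}\label{ZL}
\frac{Z(\cT(\phi),\theta)}{L(\theta)}\doteq\chi(-1)\,\varepsilon(\tfrac12,\pi_\lambda\times\chi_s^{-1},\psi)\int_\Sigma\frac{\Psi_g^+(0,\theta)}{L_1(0,\theta)}\,dg.
\end{equation}
By \eqref{W2}, Lemma \ref{lem:V}(i) and \eqref{fiber}, there is an $R>0$ such that $\Psi_g^\pm$ converges and is holomorphic for $\pm\RE s_0\ge R$, and
\begin{equation}\label{edge}
|\Psi_g^\pm(s_0,\theta)|\le\nu(\phi)\Ht(g)^{-J}(1+|\theta|)^A\qquad(\RE s_0=\pm R).
\end{equation}
Here $A$ is independent of $\phi$ and $\chi$. For imaginary $\theta$, Lemma \ref{lem:compare} and \eqref{RS1} show that $\Psi^+_g/L_1$ is entire in $s_0$ and that $\Psi_g^+=\Psi_g^-/\gamma_1$.

Suppose first that $F$ is non-Archimedean. We argue as in \cite{CPS}. The function $\Psi_g^+/L_1$ is a Laurent series in $q^{-s_0}$ with finitely many negative terms, and $\Psi_g^-/(\varepsilon_1L_1^\vee)$ is one with finitely many positive terms. Their coefficients are finite sums, and hence Laurent polynomials in $q^{-\theta}$. The two series agree for imaginary $\theta$. So they agree identically, and are a Laurent polynomial in $q^{-s_0}$ and $q^{-\theta}$. The integral in \eqref{ZL} is a finite sum, so $Z/L$ is a Laurent polynomial. The asserted bound follows from \eqref{edge} and the maximum principle on the annulus $|\RE s_0|\le R$.

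Now suppose that $F$ is Archimedean. Each gamma function in $L_1$ has finitely many polar hyperplanes that meet the tube where $|\RE s_0|\le R$ and $\RE\theta$ lies in our ball. Let $P_0$ be the product of the corresponding linear forms. On the tube $P_0L_1$ is holomorphic and nowhere zero. By Stirling's formula $P_0/\gamma_1$ is bounded there by a power of $2+|s_0|+|\theta|+\norm\chi$, where $\norm\chi$ is the norm of the infinitesimal character. For imaginary $\theta$, Cauchy's formula gives
\[
2\pi i\,(P_0\Psi_g^+)(0,\theta)=\int_{\RE s_0=R}P_0\Psi_g^+\,e^{s_0^2}\frac{ds_0}{s_0}-\int_{\RE s_0=-R}\frac{P_0\Psi_g^-}{\gamma_1}\,e^{s_0^2}\frac{ds_0}{s_0}.
\]
By \eqref{edge} the right side is holomorphic in $\theta$ on the tube, has polynomial growth, and is integrable over $\Sigma$. Since the ball is arbitrary, \eqref{ZL} shows that $Z/L$ is entire.

Let $P_1(\theta)$ be $P_0(0,\theta)$ times the linear forms defining the poles of $L(\frac12,\pi_\lambda^\vee\times\chi_s)$ in the tube. Only finitely many $P_1$ occur as $\chi$ varies. Applying Stirling's formula to $\gamma(\pi_\lambda\times\chi_s^{-1})$, we get
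\[
|P_1(\theta)Z(\cT(\phi),\theta)|\le\nu(\phi)(1+|\theta|+\norm\chi)^A,
\]
with $A$ independent of $\phi$. An element of the center of the enveloping algebra of $\mathbf G$, applied to $\phi$, multiplies $Z$ by a polynomial in $\theta$ and $\chi$. By the Harish-Chandra isomorphism, finitely many of these polynomials together dominate any given power of $1+|\theta|+\norm\chi$. So $P_1Z$ decreases rapidly on the tube, in $\theta$ and in $\chi$.

Finally let $P$ and $\mathcal K$ be as in \eqref{asdef}, with $\mathcal K$ inside the ball. The polar hyperplanes of $L$ have real normal vectors, so $PZ$ is holomorphic on the tube over a neighborhood of $\mathcal K$. For holomorphic $\varphi$ and fixed $\epsilon>0$ one has the standard division estimate $|\varphi(\theta)|\ll\sup_{|\theta'-\theta|\le\epsilon}|P_1\varphi|(\theta')$. Taking $\varphi=PZ$ gives \eqref{asdef} for $D=1$. The general case follows because $\cS(X_\ell,\cH)$ is stable under $\mathfrak U$.
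\end{proof}

\subsection{The decay assumption}
The weights in \eqref{rd} do not control the coordinates $\alpha$ and $B$. We recover the first from the decay of $\cF(f)$, and the second from the uncertainty principle in the form given by Donoho and Stark \cite{DS}.

\begin{lem}\label{lem:uncertainty}
If $f$ and $\cF(f)$ are $\Xi$-rapidly decreasing, then $\phi:=\cT^{-1}(f)$ lies in $\cE$.
\end{lem}

\begin{proof}
The coordinates $a$ and $d$ of $y(g)$ depend only on $Ng$, and $\max(\norm a,|d|^{\pm1})\ll\norm g_\ell$. Since $\mathcal C\subset L^2$ by the square integrability of $\Xi_X\sigma_X^{-J}$, the bound \eqref{rd} gives
\[
\max(\norm a,|d|^{\pm1})^J\phi\in L^2\quad\text{and}\quad\norm u^Jf\in L^2
\]
for all $J$. By Theorem \ref{thm:local}(i) the same holds for $\cF_Y\phi$ and $\cF(f)$. The operator $\cF_Y$ carries multiplication by $\norm\alpha$ to multiplication by $\norm a$. Hence $\norm\alpha^J\phi\in L^2$.

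Fix $g$, write $y(g)=(a,\alpha,B,d)$, and put $\varphi(z):=\phi(a,\alpha-Bz,B,d)$. The Fourier transform of $\varphi$ is $f(g,\cdot)$. Choose an entry with $|B_{ij}|=\norm B$, and let $R:=\norm B^{1/3}$. On $L^2(F^n)$, let $P$ be the cutoff to $|(\alpha-Bz)_i|\le R$, and let $P'$ be the cutoff of the Fourier transform to $|u_j|\le R$. Both act separately on each line parallel to the $j$th axis. On such a line the square of the Hilbert--Schmidt norm of $P'P$ is the product of the measures of the two sets, which is $O(R^2/\norm B)$.

So the operator norm of $P'P$ is at most $\frac12$ once $\norm B$ is large. From $1=P'P+P'(1-P)+(1-P')$ we then obtain
\begin{align*}
\norm\varphi_2&\le2\norm{(1-P)\varphi}_2+2\norm{(1-P')\varphi}_2\\
&\le2\norm B^{-J/3}\Big(\big\lVert\norm{\alpha-Bz}^J\varphi\big\rVert_2+\big\lVert\norm u^Jf(g,\cdot)\big\rVert_2\Big).
\end{align*}
Squaring and integrating over $N\backslash G$ shows that $\norm B^{J/3}\phi\in L^2$. Thus $\Ht^J\phi\in L^2$ for all $J$. The hypothesis is symmetric in $f$ and $\cF(f)$, so $\Ht^J\cF_Y\phi\in L^2$ too. In the Archimedean case the hypothesis also passes to derivatives under $G$.
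\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(ii)]
A $K$-finite element of $\cS(X_\ell,\cH)$ lies in $\Sas$ by Proposition \ref{prop:family}. It satisfies (A2) by Lemma \ref{lem:rd} and part (i). Conversely, let $f=\cT(\phi)\in\Sas$ satisfy (A2). By Lemma \ref{lem:uncertainty} one has $\phi\in\cE$. If $F$ is Archimedean we are done, by Lemma \ref{lem:E}(iii).

Let $F$ be non-Archimedean. Only finitely many families $\pi_\lambda\otimes\pi'_{\lambda'}\otimes\chi_s$ have $K_0$-fixed vectors. Choose a basis of these vectors in each family, and let $E$ be the direct sum of one copy of $\mathbb C[q^{\pm\theta}]$ for each basis vector. The center $\mathfrak Z$ of the Hecke algebra of $(\mathbf G,K_0)$ is a finitely generated algebra, and $E$ is a finitely generated $\mathfrak Z$-module \cite{Ber}. By Proposition \ref{prop:family} the quotients $Z/L$ define a $\mathfrak Z$-linear map $\zeta:\cS(Y)^{K_0}\to E$. Let $E_0$ be its image. Since $f\in\Sas$, the same formula defines $\zeta(\phi)\in E$.

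Choose $\phi_i\in\cS(Y)^{K_0}$ tending to $\phi$ in $\cE$. By Proposition \ref{prop:family} the $\zeta(\phi_i)$ converge locally uniformly in $\theta$. By Proposition \ref{prop:Z} the limit is $\zeta(\phi)$ for imaginary $\theta$, and hence for all $\theta$. Let $\mathfrak m$ be a maximal ideal of $\mathfrak Z$ and $k\ge1$. The space $E/\mathfrak m^kE$ is finite dimensional, and the class of an element depends only on finitely many derivatives at finitely many points. So the classes of $\zeta(\phi_i)$ converge to that of $\zeta(\phi)$, and $\zeta(\phi)\in E_0+\mathfrak m^kE$.

This holds for all $\mathfrak m$ and $k$, so Krull's intersection theorem gives $\zeta(\phi)=\zeta(\phi')$ for some $\phi'\in\cS(Y)^{K_0}$. Then $f$ and $\cT(\phi')$ have the same tempered zeta integrals, and the inversion formula gives $f=\cT(\phi')$.
\end{proof}

\section{The summation formula}\label{sec:sum}

From now on $F$ is a number field. We write $[S]:=S(F)\backslash S(\A_F)$ for an algebraic group $S$, and
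\[
\cS(Y(\A_F))=\cS(Y(F_\infty))\otimes C_c^\infty(Y(\A_F^\infty)).
\]

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem \ref{thm:PS}]
Let $f=\cT(\phi)$. For $\gamma\in G(F)$ the function $\phi_\gamma(z):=\phi(y(\nn(z,0)\gamma))$ is a Schwartz function on $\A_F^n$ with Fourier transform $f(\gamma,\cdot)$. By \eqref{actions}, $\GG_a^n$ acts algebraically on $Y$. So $\phi$ is fixed by an open subgroup of $(\A_F^\infty)^n$, and its derivatives $D\phi$ along $F_\infty^n$ are Schwartz. Integration by parts gives a finite set of $D$, independent of $\gamma$, such that
\[
\sum_{\gamma\in N(F)\backslash G(F)}\sum_{u\in F^n}|f(\gamma,u)|
\ll\sum_D\sum_\gamma\norm{(D\phi)_\gamma}_1
=\sum_D\int_{[\GG_a^n]}\sum_{y\in Y^\circ(F)}|D\phi(z\cdot y)|\,dz.
\]
This is finite because $Y$ is affine and $[\GG_a^n]$ is compact. So all the sums converge absolutely.

Apply the classical Poisson summation formula to each $\phi_\gamma$, sum over $\gamma$, and add the points outside $Y^\circ$. We get
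\[
\sum_{x\in X^\circ_\ell(F)}f(x)+\Bd(f)=\sum_{y\in Y(F)}\phi(y)=\sum_{\gamma\in\SL_{r-1}(F)\backslash G(F)}\ \sum_{x\in M(F)}\phi(\gamma,x).
\]
By Poisson summation on $M$, the inner sum is $\sum_x\cF_Y\phi(\gamma^*,x)$. The map $\gamma\mapsto\gamma^*$ permutes $Q(F)$. So the right side is unchanged when $\phi$ is replaced by $\cF_Y\phi$, and the formula follows from Theorem \ref{thm:local}(i). The last assertion follows from Theorem \ref{thm:local}(ii) and (iii).
\end{proof}

\subsection{Vanishing of the boundary terms}
For a subspace $E\subset F^j$, let $S_E<\SL_j$ be the subgroup fixing $E$ pointwise. We embed $\GL_j$ in the upper left corner of $G$.

\begin{lem}\label{lem:period}
Let $\kappa$ be a cuspidal Schwartz function on $[G]$, and let $E\subset F^{r-1}$ have codimension at least $2$. Then $\int_{[S_E]}\kappa(hg)\,dh=0$ for all $g$.
\end{lem}

\begin{proof}
Let $C_j$ be the unipotent radical of $\mathcal P_{j+1}$. Put $\kappa_{r-1}:=\kappa$ and
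\[
\kappa_{j-1}(g):=\int_{[C_j]}\kappa_j(cg)\overline\psi(c_{j,j+1})\,dc.
\]
Then $\kappa_j$ is left $\mathcal P_{j+1}(F)$-invariant. For $j\ge1$ its constant term along $C_j$ vanishes by cuspidality, so
\begin{equation}\label{expand}
\kappa_j(g)=\sum_{\gamma\in\mathcal P_j(F)\backslash\GL_j(F)}\kappa_{j-1}(\gamma g).
\end{equation}

Evaluate this at $hg$ with $h\in[\SL_j]$. The sum of the absolute values is bounded by a power of the height of $h$ times the suprema of finitely many derivatives of $\kappa$ at the points $chg$, where $c\in(C_j\cdots C_{r-1})(\A_F)$. The maps $(ch)^{-1}$ and $h^{-1}$ agree on $F^j$. Considering the shortest rational vector, we see that the height of $ch$ in $[G]$ is at least a positive power of the height of $h$. So the sum of the absolute values is bounded on $[\SL_j]$. The group $S_E$ has finite covolume, so we may unfold.

We prove by induction on $j\ge2$ that $\int_{[S_E]}\kappa_j(hg)dh=0$ for every $E\subset F^j$ of codimension at least $2$. Unfolding \eqref{expand} writes this as a sum of integrals of periods of $\kappa_{j-1}$ over the groups $S_{\gamma E}\cap\mathcal P_j$. If $\gamma E\subset F^{j-1}$, this group contains $C_{j-1}$ as a normal subgroup, and the period vanishes. Otherwise we may choose $\gamma$ in its coset so that $e_j\in\gamma E$. The group is then $S_{E'}$, where $E'=\gamma E\cap F^{j-1}$ has the same codimension in $F^{j-1}$. This case does not occur for $j=2$, and for $j>2$ the period vanishes by induction.
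\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:vanish}]
In case (ii), $f_{v_1}$ vanishes at $u=0$ and $\cT^{-1}(f_{v_1})$ vanishes outside $Y^\circ$. So $\Bd(f)=0$, and likewise $\Bd(\cF(f))=0$.

In case (i), write $f=\rho(\Phi)f_0$ and $f_0=\cT(\phi_0)$. Then $\cF(f)$ is the convolution of $\cF(f_0)$ with $g\mapsto\Phi(g^{-t})$, which also has cuspidal image. So it suffices to show that $\Bd(f)=0$. The operator $\rho(\Phi)$ preserves the orthogonal complement of the cuspidal subspace of $L^2([G])$, and hence annihilates it. Thus the Schwartz function $\kappa(g):=\sum_{\gamma\in G(F)}\Phi(\gamma g)$ is cuspidal. The sums defining $\Bd(\rho(g)f_0)$ have moderate growth in $g$, even with absolute values, so
\[
\Bd(f)=\int_{[G]}\kappa(g)\Bd(\rho(g)f_0)\,dg
\]
may be unfolded. The first sum in \eqref{Bd} gives $\int_{N(F)\backslash G(\A_F)}\kappa(g)f_0(g,0)dg$. This is zero because $f_0(\cdot,0)$ is left $N(\A_F)$-invariant. Each $G(F)$-orbit in the second sum contains a point $[1,x]$ with $x$ of rank less than $n$. Its stabilizer is $S_E$, where the column space $E$ of $x$ has codimension at least $2$. The orbit contributes $\int_{S_E(F)\backslash G(\A_F)}\kappa(g)\phi_0(g,x)dg$, which is zero by Lemma \ref{lem:period}.
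\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(i) Choose $\Phi\in\cS(M(\A_F))$ whose support meets $M(F)$ only in $0$, with $\widehat\Phi\ge0$ and $\widehat\Phi(x_0)>0$. Choose $\phi\in\cS(Y(\A_F))$ with $\phi(1,\cdot)=\Phi$. Fix a finite place $v$, and let $\phi_i$ be $\phi$ times the characteristic functions of compact open sets in $Q(F_v)$ shrinking to the base point.

For each $\gamma$ there is at most one $z\in F_v^n$ such that $y(\nn(z,0)\gamma)$ lies over a given point of $Q(F_v)$. By dominated convergence the first sum in \eqref{Bd} tends to $0$, for $\phi_i$ and for $\cF_Y\phi_i$. Hence, by Poisson summation on $M$,
\[
\Bd(\cT\phi_i)-\Bd(\cF\cT\phi_i)\longrightarrow\sum_{\mathrm{rank}\,x<n}\big(\Phi(x)-\widehat\Phi(x)\big)=\sum_{\mathrm{rank}\,x=n}\widehat\Phi(x)>0.
\]
So $\Bd-\Bd\circ\cF$ is a nonzero functional. By continuity it is nonzero on some $K$-finite pure tensor. Now apply Theorems \ref{thm:local} and \ref{thm:PS}.

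(ii) Here $n\ge2$. Fix a finite place $v$ and an Iwahori subgroup $I<\GL_n(F_v)$. Let $e$ be equal to $(-q)^{-\mathrm{length}(w)}$ on $IwI$ for $w$ in the nonextended affine Weyl group, and zero elsewhere. This is a matrix coefficient of the Steinberg representation, cut off to $|\det|=1$. It lies in the Harish-Chandra space and is not integrable on $\SL_n(F_v)$. For tempered $\pi'$, the operator $\pi'(e)$ vanishes unless $\pi'$ is an unramified twist of the Steinberg representation, and in that case it is independent of the twist.

The group $\GL_n$ acts freely on $X^\circ_\ell$ with closed orbits. Let $x:=(I_r,e_n)$, choose $f_1\in C_c^\infty(X^\circ_\ell(F_v),\cH)$ with $\cR(1,g')f_1(x)=\one_I(g')$, and put $f_v:=\cR(e)f_1$. By \cite[Lemma 5.3 and Corollary 6.15]{GGH}, $f_v\in\mathcal C$ and
\[
Z(f_v,W,W',\chi)=Z(f_1,W,\pi'(e)W',\chi).
\]
Since $f_1\in\Sas$ by Theorem \ref{thm:local}, it follows that $f_v\in\Sas$. Complete $f_v$ to a pure tensor $f=f_vf^v$ in $\Sas(X_\ell(\A_F),\cH)$ with $f^v(x)\ne0$. Summing over the $\SL_n(F)$-orbit of $x$ gives
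\[
\sum_{X_\ell^\circ(F)}|f|\gg\sum_{\gamma\in\SL_n(F)\cap\Omega}|e(\gamma)|
\]
for some neighborhood $\Omega$ of $1$ in $\SL_n(\A_F^v)$.

Choose a nonempty relatively compact open set $\Omega_0$ with $\Omega_0\Omega_0^{-1}\subset\Omega$. Let $\Theta\in L^2([\SL_n])$ be the sum over $\SL_n(F)$ of the characteristic function of $(I\cap\SL_n(F_v))\times\Omega_0$. Unfolding shows that
\[
\sum_{\gamma\in\SL_n(F)\cap\Omega}|e(\gamma)|\gg\int_{\SL_n(F_v)}|e(g)|\,\langle\rho(g)\Theta,\Theta\rangle\,dg.
\]
By strong approximation, the only $\SL_n(F_v)$-fixed vectors in $L^2([\SL_n])$ are the constants. By the Howe--Moore theorem \cite{HM}, the nonnegative function $\langle\rho(g)\Theta,\Theta\rangle$ therefore tends to a positive limit as $g\to\infty$. So the integral diverges.
\end{proof}

\end{document}
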